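\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[margin=2.5cm]{geometry}

\newcommand{\Ab}{\mathbf A}
\newcommand{\Fb}{\mathbf F}
\newcommand{\Eb}{\mathbf E}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\EE}{\mathbb E}
\newcommand{\dd}{\mathfrak d}
\newcommand{\Egs}{E_{\mathrm{g.st}}}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Real}{Re}
\DeclareMathOperator{\Imag}{Im}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title[Remainder estimates for the 3D Ginzburg-Landau energy]{The three dimensional Ginzburg-Landau energy across the second critical field: remainder estimates}
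\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the Ginzburg-Landau functional on an arbitrary smooth bounded domain of $\R^3$, for large $\kappa$ and applied fields $H\geq c\kappa$. We show that the ground state energy is the sum of a bulk term and a surface term, up to an error $O(\kappa^{1/3}+\kappa^{-1/2}[\kappa-H]_+^{3/2})$. At and above the second critical field, this replaces the error $o(\kappa)$ of Fournais, Kachmar and Persson by $O(\kappa^{1/3})$. Below it, the surface term is resolved whenever $\kappa-H=o(\kappa)$, instead of $O(\sqrt\kappa)$. In the bulk regime we prove that the correction to the leading term has exact order $\kappa$.
\end{abstract}

\maketitle

\section{Introduction and main results}

In the Ginzburg-Landau theory, the response of a type~II superconductor changes at three values $H_{C_1}<H_{C_2}<H_{C_3}$ of the applied magnetic field. Vortices enter the sample at $H_{C_1}$. At $H_{C_2}$ the interior becomes normal, while a thin superconducting layer persists along the boundary. This layer disappears at $H_{C_3}$. The monographs \cite{FH,SSb} describe the mathematical theory.

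In two dimensions, the energy of the interior was found by Sandier and Serfaty \cite{SS}, that of the layer by Pan \cite{P02}, and the transition between them by Fournais and Kachmar \cite{FK2}. Correggi and Rougerie \cite{CR1,CR2} showed that the layer has a one dimensional profile, and used this to go beyond the leading order. In three dimensions the layer depends on the angle between the field and the boundary \cite{P04}. It is expected to carry a vortex lattice \cite{FMP}, and its profile is unknown when the angle is not zero. The energy asymptotics in this setting were obtained in \cite{FK,FKP}. Later work concerns the density in the interior \cite{KN}, the half-space problem \cite{FMP} and the value of the Abrikosov constant \cite{DS}. We know of no improvement of the remainders in \cite{FK,FKP}, and these are the subject of this paper.

Let $\Omega\subset\R^3$ be bounded and open with $C^\infty$ boundary. Put $\beta=(0,0,1)$ and $\Fb(x)=\frac12\beta\times x$. For $\kappa,H>0$, the Ginzburg-Landau functional is
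\begin{equation}\label{eq:GL}
\mathcal E(\psi,\Ab)=\int_\Omega\Big(|(\nabla-i\kappa H\Ab)\psi|^2-\kappa^2|\psi|^2+\frac{\kappa^2}2|\psi|^4\Big)dx+\kappa^2H^2\int_{\R^3}|\curl\Ab-\beta|^2dx,
\end{equation}
where $\psi\in H^1(\Omega;\C)$, $\Div\Ab=0$ and $\Ab-\Fb\in\dot H^1(\R^3)$. Its minimum is denoted by $\Egs(\kappa,H)$. In these units the second critical field corresponds to $H=\kappa$. The asymptotics involve the following quantities.

\begin{itemize}
\item With $Q_M=(-M/2,M/2)^2$ and $\Ab_0(x)=\frac12(-x_2,x_1)$, the bulk energy is
\[
g(s)=\lim_{M\to\infty}M^{-2}\min_{u\in H^1_0(Q_M)}\int_{Q_M}\Big(s|(\nabla-i\Ab_0)u|^2-|u|^2+\frac12|u|^4\Big)dx .
\]
By \cite{FK} the limit exists, $g$ is non-decreasing, $g=0$ on $[1,\infty)$, and $g(s)\sim E_2(1-s)^2$ as $s\nearrow1$, with a constant $E_2<0$.
\item For $x\in\partial\Omega$, $N(x)$ is the inward unit normal, and $\nu(x)\in[0,\pi/2]$ is defined by $\sin\nu=|N\cdot\beta|$. The surface measure is $\sigma$.
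\item Let $\Eb_\nu(x)=(0,0,x_1\cos\nu+x_2\sin\nu)$. For $b>0$ and $0<T\leq\infty$, set
\[
d(b,\nu;\ell,T)=\inf_u\int_{(0,T)\times(-\ell,\ell)^2}\Big(|(\nabla-i\Eb_\nu)u|^2-b|u|^2+\frac b2|u|^4\Big)dx,
\]
where $u$ vanishes on all faces of the box except $\{x_1=0\}$. The surface energy is
\begin{equation}\label{eq:defE}
E(b,\nu)=\lim_{\ell\to\infty}\frac{d(b,\nu;\ell,T_b)}{4\ell^2},\qquad
T_b=\begin{cases}\infty,&b\leq1,\\ \max\big(1,(b-1)^{-1/2}\big),&b>1.\end{cases}
\end{equation}
\end{itemize}
For $b\leq1$, $E$ is the function of \cite[Theorem~3.9]{FKP}. It is shown there that the limit equals the infimum over $\ell$, that $E(1,\nu)<0$ for $\nu<\pi/2$, and that $E(b,\nu)=0$ for $b\leq\Theta_0$, where $\Theta_0\in(\frac12,1)$ is the de~Gennes constant. For $b>1$ the half-space has infinite negative energy per unit area, so we cut it at the depth $T_b$. The limit exists by Lemma~\ref{lem:tile}.

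Fournais and Kachmar \cite{FK} proved that, for $H/\kappa$ bounded below,
\begin{equation}\label{eq:old1}
\Egs(\kappa,H)=\kappa^2|\Omega|\,g(H/\kappa)+O(\kappa^{3/2}).
\end{equation}
The main theorem of Fournais, Kachmar and Persson \cite{FKP} states that, for $H\geq\kappa-o(\kappa)$ and $\mathfrak b=\min(\kappa/H,1)$,
\begin{equation}\label{eq:old2}
\Egs(\kappa,H)=E_2|\Omega|[\kappa-H]_+^2+\sqrt{\kappa H}\int_{\partial\Omega}E(\mathfrak b,\nu(x))\,d\sigma+o\big(\max(\kappa,[\kappa-H]_+^2)\big).
\end{equation}
This gives no rate, and the error hides the surface term when $\kappa-H\gg\sqrt\kappa$. Our main result removes both limitations. Write
\[
\mathcal R=\kappa^{1/3}+\kappa^{-1/2}[\kappa-H]_+^{3/2}.
\]

\begin{thm}\label{thm:main}
Let $c_0\in(0,1)$. There are $C,\kappa_0>0$, depending only on $\Omega$ and $c_0$, such that for all $\kappa\geq\kappa_0$ and $H\geq c_0\kappa$,
\[
\Big|\Egs(\kappa,H)-\kappa^2|\Omega|\,g\Big(\frac H\kappa\Big)-\sqrt{\kappa H}\int_{\partial\Omega}E\Big(\frac\kappa H,\nu(x)\Big)d\sigma\Big|\leq C\mathcal R .
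\]
\end{thm}

No convexity or non-degeneracy is required of $\partial\Omega$. The same accuracy holds locally, which gives a quantitative counterpart of \cite[Theorem~1.2]{FKP}.

\begin{thm}\label{thm:op}
Under the assumptions of Theorem~\ref{thm:main}, every minimizer $(\psi,\Ab)$ of \eqref{eq:GL} satisfies $\kappa^2H^2\|\curl\Ab-\beta\|_{L^2(\R^3)}^2\leq C\mathcal R$. Moreover, for all real $\phi\in C^2(\overline\Omega)$,
\[
\Big|\frac{\kappa^2}2\int_\Omega\phi|\psi|^4dx+\kappa^2g\Big(\frac H\kappa\Big)\int_\Omega\phi\,dx+\sqrt{\kappa H}\int_{\partial\Omega}\phi\,E\Big(\frac\kappa H,\nu(x)\Big)d\sigma\Big|\leq C\|\phi\|_{C^2}\mathcal R .
\]
\end{thm}

The last theorem concerns the terms that appear in \eqref{eq:old1} and \eqref{eq:old2}. It contains both formulas and identifies the true size of the errors below $H_{C_2}$.

\begin{thm}\label{thm:sharp}
Under the assumptions of Theorem~\ref{thm:main}, the following hold with constants $c,C>0$.
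\begin{enumerate}
\item The difference $\Delta=\Egs(\kappa,H)-\kappa^2|\Omega|g(H/\kappa)-\sqrt{\kappa H}\int_{\partial\Omega}E(\mathfrak b,\nu(x))\,d\sigma$ satisfies
\[
|\Delta|\leq C\big(\kappa^{1/3}+[\kappa-H]_+\big).
\]
If $C\kappa^{1/3}\leq\kappa-H\leq c\kappa$, then $\Delta\leq-c(\kappa-H)$.
\item If $c_0\kappa\leq H\leq\kappa$, then $-C\kappa\leq\Egs(\kappa,H)-\kappa^2|\Omega|g(H/\kappa)\leq-c\kappa$.
\end{enumerate}
\end{thm}

\begin{rem}
Two questions are not settled here. We do not know whether the exponent $1/3$ is optimal; in two dimensions the term after the surface energy is of order one \cite{CR2}. Also, for fixed $H/\kappa<1$ we obtain the order of the second term but not its coefficient.
\end{rem}

The proof uses no information on the shape of half-space minimizers. Near the boundary we choose coordinates in which the magnetic field is exactly constant, so that only the metric varies. We freeze the metric on cells of $\ell$ magnetic lengths and average over the position of the cells. Cutting costs $1/\ell$ per unit area, and averaging cancels the first order error and leaves $\ell^2/\kappa^2$. This gives the exponent $1/3$. The coordinates degenerate where the field is tangent to the boundary. We compensate by showing that the derivative along the field is small there.

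Several ingredients come from earlier work. The decay estimate follows \cite{P02,FKP}. Comparing different angles by a linear change of variables is an idea used in \cite{FMP}. Averaging over translated tilings is standard for local density approximations, see \cite{LLS}. Transport to a constant background, combined with errors of perimeter order on boxes, is used for Coulomb gases in \cite{AS,Se}.

\section{The bulk energy}

\subsection{Notation and localization}
From now on $b\in[\frac12,b_0]$ with $b_0=1/c_0$, and $\delta=[b-1]_+$. The constants $c,C>0$ may depend on $\Omega$, $b_0$, and any constant $K$ in the hypotheses of a statement. For a magnetic potential $A$, put
\[
D_A=\nabla-iA,\qquad W_A(u)=|D_Au|^2-b|u|^2+\frac b2|u|^4,\qquad\rho_A(u)=|D_Au|^2+|u|^2 .
\]
If $|u|\leq1$, then $|W_A(u)|\leq C\rho_A(u)$. We omit $A$ when it generates a constant unit field. In that case $D_\parallel$ is the component of $D$ along the field, and for $0\leq\theta\leq\frac34$ we set
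\[
W^\theta(u)=W(u)-\theta|D_\parallel u|^2 .
\]
A magnetic translation is a translation followed by the gauge transformation that restores the potential. We will use the Landau inequality $\int|D_Aw|^2\geq\int B|w|^2$, for $w\in H^1_0$ and $B$ the component of $\curl A$ in a fixed direction.

By a \emph{solution} in a bounded domain $U$ we mean a function $u\in H^1(U)$ with $|u|\leq1$ and $-D_A^2u=b(1-|u|^2)u$, satisfying a Dirichlet or magnetic Neumann condition on each part of $\partial U$. Minimizers of $\int_UW_A$ are solutions, by the maximum principle. For real Lipschitz $\chi$, testing the equation with $\chi^2\bar u$ gives
\begin{align}
\int W_A(\chi u)&=\int|\nabla\chi|^2|u|^2-\frac b2\int(2\chi^2-\chi^4)|u|^4\label{eq:id1}\\
&=\int W_A(u)+\int|\nabla\chi|^2|u|^2+\frac b2\int(1-\chi^2)^2|u|^4.\label{eq:id2}
\end{align}

\begin{lem}\label{lem:decay}
Let $u$ be a solution in $U$. Let $s\geq\frac12$, $0\leq\zeta\leq1$, $|\nabla\zeta|\leq K/s$ and $Z=U\cap\{\zeta>0\}$. Then $\int\zeta^4\rho_A(u)\leq C|Z|$. If in addition
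\begin{equation}\label{eq:gap}
\int|D_A(\zeta^2u)|^2\geq(b-Ks^{-2})\int\zeta^4|u|^2,
\end{equation}
then $\int\zeta^4|u|^4\leq Cs^{-4}|Z|$ and $\int\zeta^4\rho_A(u)\leq Cs^{-2}|Z|$.
\end{lem}

\begin{proof}
With $\chi=\zeta^2$, identity \eqref{eq:id1} reads
\[
\int\big(|D_A(\zeta^2u)|^2-b\zeta^4|u|^2+b\zeta^4|u|^4\big)=4\int\zeta^2|\nabla\zeta|^2|u|^2 .
\]
Hence $\int\zeta^4\rho_A(u)\leq CI$, where $I=\int\zeta^2|u|^2\leq|Z|$. Under \eqref{eq:gap} it also gives $\int\zeta^4|u|^4\leq Cs^{-2}I$. Since $I^2\leq|Z|\int\zeta^4|u|^4$, we get $I\leq Cs^{-2}|Z|$.
\end{proof}

The next lemma glues functions together. Randomness is only a device for averaging, and $\EE$ denotes expectation.

\begin{lem}\label{lem:glue}
Let $\omega_1,\dots,\omega_n\geq0$ be Lipschitz with $\sum\omega_i\leq1$. Let $\ell_i\geq1$ be such that $\sum_k|\nabla\omega_k|\leq K/\ell_i$ on $\{\omega_i>0\}$. Let $u_i$ be $H^1$ functions on neighborhoods of $\supp\omega_i$, with $|u_i|\leq1$. There are random Lipschitz cut-offs $\chi_i$ such that $u=\sum\chi_iu_i$ satisfies $|u|\leq1$ and, almost everywhere,
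\[
\EE\,W^\theta(u)\leq\sum_i\Big(\omega_iW^\theta(u_i)+\frac C{\ell_i}\mathbf 1_{\{\omega_i>0\}}\rho(u_i)\Big),\qquad\rho(u)\leq C\sum_i\mathbf 1_{\{\omega_i>0\}}\rho(u_i).
\]
\end{lem}

\begin{proof}
Let $\Sigma_i=\omega_1+\dots+\omega_i$, let $s$ be uniform in $(0,1)$, and put
\[
\chi_i=\min\big\{1,\ \ell_i[\min(s-\Sigma_{i-1},\Sigma_i-s)]_+\big\}.
\]
The sets $\{\chi_i>0\}\subset\{\omega_i>0\}$ are disjoint, and $|\nabla\chi_i|\leq K$. At a given point, $\chi_i>0$ with probability $\omega_i$, and $0<\chi_i<1$ with probability at most $2/\ell_i$. Finally, $W^\theta(\chi_iu_i)$ equals $W^\theta(u_i)$ almost everywhere on $\{\chi_i=1\}$ and $0$ on $\{\chi_i=0\}$, and it is always $O(\rho(u_i))$.
\end{proof}

When the $u_i$ are themselves random, we take $s$ independent of them.

\subsection{Bulk estimates}
Put $e=b\,g(1/b)\leq0$. Let $v_M$ minimize $\int W$ in $H^1_0(Q_M)$, extended by zero. Identity \eqref{eq:id1} with $\chi=1$ and the Landau inequality give $b\int|v_M|^4\leq\delta\int|v_M|^2$. Using also the Cauchy-Schwarz inequality, we find as $M\to\infty$,
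\begin{equation}\label{eq:vM}
\frac b2\int|v_M|^4=(|e|+o(1))M^2,\qquad\int|v_M|^2\leq C\delta M^2,\qquad|e|\leq C\delta^2 .
\end{equation}

\begin{lem}\label{lem:bulk}
Let $\chi$ be Lipschitz and compactly supported, with values in $[0,1]$.
\begin{enumerate}
\item In $\R^3$, there is $v$ with $\int W(\chi v)\leq e\,|\{\chi=1\}|+C\delta\int|\nabla\chi|^2+1$.
\item In $\R^2$, every $w\in H^1$ vanishing outside $\{\chi=1\}$ satisfies
\[
\int W(w)\geq e\,|\{\chi>0\}|-C\delta\int|\nabla\chi|^2 .
\]
\end{enumerate}
\end{lem}

\begin{proof}
(1) Take for $v$ a magnetic translate of $v_M$, viewed as a function independent of $x_3$. Then \eqref{eq:id1} holds. Average it over the translations for which the translated square meets the horizontal projection of $\supp\chi$. They form a set of measure $M^2(1+o(1))$. By \eqref{eq:vM}, the average is at most $e\int(2\chi^2-\chi^4)+C\delta\int|\nabla\chi|^2+o(1)$.

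(2) Let $\chi_y$ and $w_y$ be the translate of $\chi$ and the magnetic translate of $w$ by $y$, with $\supp\chi_y\subset Q_M$. Compare $v_M$ with $w_y+(1-\chi_y)v_M$. The two summands are non-zero on disjoint sets, so \eqref{eq:id2} gives
\[
0\leq\int W(w)+\int|\nabla\chi_y|^2|v_M|^2+\frac b2\int_{\{\chi_y>0\}}|v_M|^4 .
\]
Average over these $y$, use \eqref{eq:vM}, and let $M\to\infty$.
\end{proof}

\section{Reduced Ginzburg-Landau energy}

We work in $\R^3_+=\{x_1>0\}$ with the potential $\Eb_\nu$. Any half-space with a constant unit field at angle $\nu$ to its boundary reduces to this one by an isometry, a gauge transformation and possibly complex conjugation. For $T<\infty$, let
\[
E_T(\nu)=E_T(b,\nu)=\inf_{\ell>0}\frac{d(b,\nu;\ell,T)}{4\ell^2}\leq0 .
\]
Below, $\pi$ is a linear projection of $\R^3$ onto $\{x_1=0\}$, not necessarily orthogonal.

\subsection{The thermodynamic limit}

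\begin{lem}\label{lem:tile}
We have $d(b,\nu;\ell,T)/4\ell^2\to E_T(\nu)$ as $\ell\to\infty$. If $S\subset\{x_1=0\}$ is a parallelogram and $u\in H^1(\R^3_+)$ vanishes outside $\{x_1<T,\ \pi x\in S\}$, then $\int W(u)\geq|S|E_T(\nu)$.
\end{lem}

\begin{proof}
The box $(0,T)\times(-\ell,\ell)^2$ contains $4\ell^2|S|^{-1}(1+o(1))$ disjoint translates of this set. Adding the magnetic translates of $u$ gives $\limsup d(b,\nu;\ell,T)/4\ell^2\leq|S|^{-1}\int W(u)$. Both claims follow, the first by taking for $u$ a minimizer in a box.
\end{proof}

For the rest of this section, $T\geq1$ and $\delta T^2\leq K$. Let $v_\ell$ be a minimizer for $d(b,\nu;\ell,T)$, extended by zero. Apply Lemma~\ref{lem:decay} with $\zeta=\zeta(x_1)$ equal to $1$ on $[s,2s]$ and supported in $[s/2,3s]$. Condition \eqref{eq:gap} holds for $s\leq T$ by the Landau inequality. Thus
\begin{equation}\label{eq:slab}
\int_{s<x_1<2s}\rho(v_\ell)\leq C\ell^2s^{-1},\qquad\int_{s<x_1<2s}|v_\ell|^4\leq C\ell^2s^{-3}\qquad(s\geq\tfrac12).
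\end{equation}
Summing over dyadic $s$, and using the first part of Lemma~\ref{lem:decay} near $x_1=0$, we get $\int\rho(v_\ell)\leq C\ell^2$. In particular $|E_T(\nu)|\leq C$.

Given $\varepsilon>0$, choose $\ell$ with $d(b,\nu;\ell,T)\leq4\ell^2(E_T(\nu)+\varepsilon)$. Add the magnetic translates of $v_\ell$ by the lattice $2\ell\Z^2$, and translate the sum by a uniformly distributed vector of $(-\ell,\ell)^2$. We call the resulting random function $v$ a \emph{stationary state} of precision $\varepsilon$. It satisfies $|v|\leq1$ and vanishes for $x_1\geq T$. The expectations of $|v|^2$, $|v|^4$ and $\Real(D_iv\,\overline{D_kv})$ depend only on $x_1$. With $\langle f\rangle=\int_0^\infty\EE f\,dx_1$, we have
\begin{equation}\label{eq:stat}
\langle W(v)\rangle\leq E_T(\nu)+\varepsilon,\qquad\langle\rho(v)\rangle\leq C .
\end{equation}

\subsection{Dependence on the depth and the angle}

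\begin{lem}\label{lem:reg}
If $1\leq T\leq T'<\infty$ and $\delta T'^2\leq K$, then
\[
0\leq E_T(\nu)-E_{T'}(\nu)\leq CT^{-3},\qquad|E_T(\nu)-E_T(\nu')|\leq C|\nu-\nu'|^{1/2}.
\]
\end{lem}

\begin{proof}
Multiply a minimizer of depth $T'$ by a cut-off $\chi(x_1)$ that falls linearly from $1$ to $0$ on $[T/2,T]$. By \eqref{eq:id2} and \eqref{eq:slab}, the energy increases by at most $C\ell^2T^{-3}$. This proves the first claim.

For the second, let $\ell=|\nu-\nu'|^{-1/2}$. We may assume $\ell\geq2$ and, by the first claim, $T\leq\ell$. Cut off a stationary state for $\nu$ within unit distance of the lateral faces of $(0,T)\times(-\ell,\ell)^2$. This costs $C\ell$ in expectation. In this box $|\Eb_\nu-\Eb_{\nu'}|\leq C/\ell$, so changing the potential costs another $C\ell$. Hence $4\ell^2E_T(\nu')\leq4\ell^2(E_T(\nu)+\varepsilon)+C\ell$. Let $\varepsilon\to0$, and exchange $\nu$ and $\nu'$.
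\end{proof}

For $b\leq1$, a density argument gives $d(b,\nu;\ell,\infty)=\inf_Td(b,\nu;\ell,T)$, and so $E(b,\nu)=\inf_TE_T(\nu)$. For $b>1$, $E(b,\nu)=E_{T_b}(\nu)$ and $\delta T_b^2\leq b_0$. In both cases,
\begin{equation}\label{eq:ET}
0\leq E_T(b,\nu)-E(b,\nu)\leq CT^{-3}\qquad(1\leq T\leq T_b).
\end{equation}

\subsection{A weighted lower bound}

\begin{lem}\label{lem:weight}
\begin{enumerate}
\item Stationary states of precision $\varepsilon\leq T^{-3}$ satisfy $\langle|D_\parallel v|^2\rangle\leq C(\nu^{1/2}+T^{-3})$.
\item Let $\ell\geq1$ and $\|\pi\|\leq K$. Let $\omega:\R^2\to[0,1]$ be supported in a disc of radius $K\ell$, with $|\nabla\omega|\leq K/\ell$. If $w\in H^1_{\rm loc}(\overline{\R^3_+})$ vanishes for $x_1\geq T$ and $|w|\leq1$, then for $0\leq\theta\leq\frac34$,
\[
\int\omega(\pi x)W^\theta(w)\geq E_T(\nu)\int_{\R^2}\omega-C\ell^2\Big(\theta\nu^{1/2}+T^{-3}+\frac1\ell\Big)-\frac C\ell\int_{\{\omega(\pi x)>0\}}\rho(w).
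\]
\end{enumerate}
\end{lem}

\begin{proof}
We first show that, for $u$ and $S$ as in Lemma~\ref{lem:tile},
\begin{equation}\label{eq:dil}
\int W^\theta(u)\geq|S|\big(E_T(\nu)-C\theta\nu^{1/2}-CT^{-3}\big).
\end{equation}
Choose a gauge that is orthogonal to the field and invariant along it. Let $u^*$ be obtained by stretching $u$ by the factor $2$ along the field, so that $\int W(u^*)=2\int W^{3/4}(u)$. The new half-space has angle $\nu^*$, with $\tan\nu^*=\frac12\tan\nu$. Boundary areas and depths are both multiplied by factors in $[1,2]$. Since $E_{2T}\leq0$, Lemma~\ref{lem:tile} gives $\int W^{3/4}(u)\geq|S|E_{2T}(\nu^*)$. By Lemma~\ref{lem:reg}, this proves \eqref{eq:dil} for $\theta=\frac34$. The general case is a convex combination of this one and Lemma~\ref{lem:tile}.

For (1), apply \eqref{eq:dil} with $\theta=\frac34$ to the box minimizer from which $v$ is built.

For (2), glue $w$ and a stationary state $v$ by Lemma~\ref{lem:glue}, with the weights $\omega(\pi x)$ and $1-\omega(\pi x)$. Let $S$ be a square of side $C\ell$ containing the unit neighborhood of $\supp\omega$. Multiply the glued function by $\min(1,\dist(\pi x,S^c))$ and call the result $u$. Since $W^\theta(v)\leq W(v)$, \eqref{eq:stat} gives
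\[
\EE\int W^\theta(u)\leq\int\omega(\pi x)W^\theta(w)+(E_T(\nu)+\varepsilon)\int_S(1-\omega)+C\ell+\frac C\ell\int_{\{\omega(\pi x)>0\}}\rho(w).
\]
Compare with \eqref{eq:dil} and let $\varepsilon\to0$.
\end{proof}

\section{Auxiliary results}

\subsection{Rescaling and a priori estimates}
Put $L=\sqrt{\kappa H}$ and $b=\kappa/H\in[\frac12,b_0]$, and assume that $L$ is large. Let $\Omega_L=L\Omega$ and $\dd(x)=\dist(x,\partial\Omega_L)$. We fix
\[
T=\min(T_b,L^{1/4}),\qquad\mathcal R_0=L^{4/3}+L^2T^{-3}.
\]
Then $T\geq1$, $\delta T^2\leq b_0$ and $\mathcal R_0\leq CL\mathcal R$. With $u(x)=\psi(x/L)$ and $A(x)=L\Ab(x/L)=\Fb(x)+a(x)$,
\begin{equation}\label{eq:scale}
L\,\mathcal E(\psi,\Ab)=\int_{\Omega_L}W_A(u)+L^2\|\nabla a\|_{L^2(\R^3)}^2 .
\end{equation}
On $\Omega_L$, the symbols $W$ and $\rho$ without subscript refer to $\Fb$.

\begin{lem}\label{lem:apriori}
If $(\psi,\Ab)$ is a critical point of \eqref{eq:GL}, then $u$ is a solution in $\Omega_L$, $|D_Au|\leq C$, and $|a|+L|\nabla a|\leq C$ on $\R^3$. Moreover, for $x\in\partial\Omega_L$ and $r\geq T$,
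\begin{equation}\label{eq:apriori}
\int_{B(x,r)\cap\{\dd\leq2T\}}\rho_A(u)\leq Cr^2,\qquad\int_{T\leq\dd\leq2T}|u|^2\leq\frac{CL^2}T,\qquad\int_{\dd\geq T}|u|^2\leq\frac{CL^3}{T^2}.
\end{equation}
\end{lem}

\begin{proof}
We use the known bounds $|\psi|\leq1$ and $|(\nabla-i\kappa H\Ab)\psi|\leq C\sqrt{\kappa H}$. They hold for large $\kappa$ when $H/\kappa$ stays in a compact subset of $(0,\infty)$; see \cite{FH} and \cite[Theorem~4.3]{FKP}. The equation for the potential is $-\Delta a=L^{-2}\Imag(\bar uD_Au)\mathbf 1_{\Omega_L}$. So $a$ is the Newton potential of a function of size $O(L^{-2})$ supported in $\Omega_L$. Hence $a\in C^1$, with the stated bounds.

In particular $\beta\cdot\curl A\geq1-C/L$. For $s\leq2T$ we have $\delta+C/L\leq Cs^{-2}$, so \eqref{eq:gap} holds whenever $\zeta$ vanishes near $\partial\Omega_L$. Lemma~\ref{lem:decay} then bounds the integral of $\rho_A(u)$ over $B(x,r)\cap\{s\leq\dd\leq2s\}$ by $Cr^2/s$, for $1\leq s\leq T$. Its first part bounds the integral over $B(x,r)\cap\{\dd\leq1\}$ by $Cr^2$. This gives the first two estimates. For the third, take $s=T$ and $\zeta=1$ on $\{\dd\geq T\}$.
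\end{proof}

\subsection{A covering of the boundary}\label{sec:cover}
We first tilt the field slightly. Let $\beta'$ be uniformly distributed among the unit vectors with $|\beta'-\beta|\leq L^{-2}$. For each unit vector $N$, the event $|N\cdot\beta'|\leq2L^{-3}$ has probability at most $C/L$. So for some $\beta'$, the function $m=N\cdot\beta'$ satisfies
\begin{equation}\label{eq:tilt}
\sigma\{x\in\partial\Omega:|m(x)|\leq2L^{-3}\}\leq C/L .
\end{equation}
Replacing $\beta$ by $\beta'$ changes $\Fb$ by $O(1/L)$ on $\Omega_L$. It therefore changes $W(w)$ by $O(\rho(w)/L)$ and, by Lemma~\ref{lem:reg}, $E_T(\nu(x))$ by $O(1/L)$. Propositions~\ref{prop:lb} and~\ref{prop:ub} below concern functions with $\int\rho\leq CL^2$, so the total effect on them is $O(L)$. In their proofs, and in the rest of this section, we may thus rotate the axes and assume \eqref{eq:tilt} with $\beta'=\beta$. The constants are invariant under rotations of $\Omega$.

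Fix $k=200$ and a small $c_1>0$ depending on $\Omega$. Call a ball $B(x,r)$, with $x\in\partial\Omega$ and $r\leq c_1$, \emph{good} if
\[
\max\big(r^k,\tfrac12\sup|m|\big)\leq\inf|m|,
\]
the supremum and infimum being taken over $B(x,r)\cap\partial\Omega$. Let $R(x)$ be the supremum of the good radii, with $R(x)=0$ if there is none. Balls contained in a good ball are good, so $R$ is $1$-Lipschitz.

\begin{lem}\label{lem:sublevel}
For $0<\lambda\leq1$ and $r>0$, we have $\sigma\{\lambda\leq|m|<2\lambda,\ R\leq r\}\leq Cr\lambda^{-1/k}$.
\end{lem}

\begin{proof}
Let $\varrho=c\lambda^{1/k}$ with $c$ small. We may assume that $r/\varrho$ is small, since otherwise the claim is trivial. Cover $\partial\Omega$ by $O(\varrho^{-2})$ coordinate discs of radius $\varrho$. On the double of each disc, $m$ is within $\lambda/100$ of a Taylor polynomial $\Pi$ of degree less than $k$.

If $x$ lies in the disc and in the set considered, then $B(x,2r)$ is not good. Hence it contains a boundary point $x'$ with $|m(x')-m(x)|\geq\lambda/4$. So $\Pi$ is not constant, and within distance $Cr$ of $x$ it takes one of the values $i\lambda/10$ with $i\in\Z$, $|i|\leq30$. By \cite{W}, if a level set of a non-constant polynomial of degree less than $k$ is intersected with a disc of radius $\varrho\geq r$, its $r$-neighborhood has area at most $C_kr\varrho$. Summing over the levels and the discs gives $Cr/\varrho$.
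\end{proof}

Let $R_*=L^{-7/10}$ and $\tilde R=\max(R,R_*)$. For a small fixed $\varepsilon_0$, choose a maximal family $x_j\in\partial\Omega$ such that the balls $B(x_j,\varepsilon_0\tilde R(x_j)/10)$ are disjoint. Put
\[
\Lambda_j=L\tilde R(x_j)\geq L^{3/10},\qquad q_j=|m(x_j)|,\qquad B_j=B(Lx_j,\varepsilon_0\Lambda_j).
\]
As $\tilde R$ is $1$-Lipschitz, the usual Whitney argument applies. The $B_j$ have bounded overlap, intersecting balls have comparable radii, and the balls of one quarter the radius cover $\partial\Omega_L$. Thus $\sum\Lambda_j^2\leq CL^2$. Since $T=o(\Lambda_j)$, there are smooth $\phi_j\geq0$, supported in $B_j$, such that
\[
|\nabla^i\phi_j|\leq C\Lambda_j^{-i}\quad(i=1,2),\qquad\sum\phi_j\leq1,\qquad\sum\phi_j=1\text{ on }\{\dd\leq2T\}.
\]
Call $j$ \emph{regular} if $R(x_j)>R_*$ and $q_j\geq L^{-3}$, and \emph{exceptional} otherwise. For regular $j$, define the cell size
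\[
\ell_j=\Lambda_j^{2/3}q_j^{-1/90}.
\]
Intersecting regular balls have comparable $q_j$, and hence comparable $\ell_j$.

\begin{lem}\label{lem:sum}
We have $\displaystyle\sum_{j\text{ regular}}\big(\Lambda_j^2\ell_j^{-1}+T\Lambda_j\big)+\sum_{j\text{ exceptional}}\Lambda_j^2\leq CL^{4/3}$.
\end{lem}

\begin{proof}
On the part of $\partial\Omega$ in a regular ball $L^{-1}B_j$, the functions $R$ and $|m|$ are within a factor $2$ of $\Lambda_j/L$ and $q_j$. By Lemma~\ref{lem:sublevel},
\[
\int_{\{\lambda\leq|m|<2\lambda\}}R^{-2/3}d\sigma\leq C\lambda^{-1/200},\qquad\int_{\{\lambda\leq|m|<2\lambda,\ R\geq R_*/2\}}R^{-1}d\sigma\leq C\lambda^{-1/200}\log L .
\]
Summing over dyadic $\lambda\in[L^{-3}/4,1]$ gives
\[
\sum_{\text{regular}}\frac{\Lambda_j^2}{\ell_j}\leq CL^{4/3}\sum_\lambda\lambda^{\frac1{90}-\frac1{200}}\leq CL^{4/3},\qquad\sum_{\text{regular}}T\Lambda_j\leq CL^{\frac54+\frac3{200}}\log L .
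\]
In an exceptional ball, either $R\leq2R_*$ or $|m|\leq2L^{-3}$. By \eqref{eq:tilt} and Lemma~\ref{lem:sublevel}, the last sum is at most $CL+CL^{2-\frac7{10}+\frac3{200}}$. All these bounds are $O(L^{4/3})$.
\end{proof}

\subsection{Boundary coordinates}\label{sec:chart}
Fix a regular $j$, and write $\Lambda,q,\ell$ for $\Lambda_j,q_j,\ell_j$. Call a function \emph{slow} if its derivatives of order $i=0,1,2$ are $O(\Lambda^{-i})$.

\begin{lem}\label{lem:chart}
If $\varepsilon_0$ is small, there is a smooth, uniformly bi-Lipschitz chart $\Psi:[0,c\Lambda)\times U\to\overline{\Omega_L}$, where $U=(-c\Lambda,c\Lambda)^2$, with second derivatives $O(\Lambda^{-1})$. Its coordinates $(t,y)$ have the following properties.
\begin{enumerate}
\item $t$ is comparable to $\dd$, and $B_j\cap\Omega_L$ is covered by the points with $y\in\frac12U$.
\item The form $dx_1\wedge dx_2$ has constant coefficients. Its kernel is spanned by a constant vector $P$ of length comparable to $1$.
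\item $dx=J(y)\,dt\,dy$ with $J$ slow. The inverse metric is $G(y)+O(t/L)$, where
\[
G(y)=G_0+P\otimes p(y)+p(y)\otimes P+q\,G_1(y),
\]
with $G_0$ constant and $p,G_1$ slow.
\item Let $n(y)=|\nabla t|$ at $t=0$, and $\mathsf E(y)=n(y)E_T(\nu(y))$. Then $\nu(y)\leq Cq$ and $\mathsf E(y)=E_T(0)+O(q^{1/2})$.
\end{enumerate}
\end{lem}

\begin{proof}
We construct the chart for $\Omega$, at the scale $R=R(x_j)$, and then dilate by $L$. Take $x_j$ as the origin. The boundary of the chart will lie in a good ball, so $\sin\nu=|m|$ is comparable to $q$ there.

If $q\geq\frac12$, the boundary is a graph $x_3=f(x_1,x_2)$ with uniform bounds. Take $y=(x_1,x_2)$ and $t=\pm(x_3-f)$. All claims hold with $G_0=0$, $p=0$ and $G_1=G/q$.

Let $q<\frac12$. Near the origin, the section $\partial\Omega\cap\{x_3=0\}$ is a uniformly smooth curve, with arc length $s$ and curvature $\gamma(s)$. Let $r'$ be the signed distance to this curve in the plane, and $r=r'-\frac12\gamma(s)r'^2$. Then $dx_1\wedge dx_2=\pm dr\wedge ds$, and the inverse metric of the plane is $\partial_r^2+\partial_s^2+r\,h(r,s)$, with a smooth tensor $h$. Here squares of vector fields denote tensor squares.

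Locally $\Omega=\{r>f(s,x_3)\}$, where $f$ is uniformly smooth and $f(s,0)=0$. On the boundary, $\partial_3f=-m|\nabla(r-f)|$. So on a square of side $cR$, $\partial_3f$ has constant sign and size comparable to $q$. Since $R^k\leq q$, interpolation between derivatives gives
\[
R^i|\nabla^i\partial_3f|\leq C(q+R^k)\leq Cq\qquad(i\leq3).
\]
Let $\mu=\pm q$ have the sign of $\partial_3f$, and set
\[
\xi=f/\mu,\qquad y=(s,\xi),\qquad t=r-f .
\]
Then $\xi_3=\partial_3\xi$ is comparable to $1$. Integrating the preceding bounds in $x_3$ gives $|\nabla^i\xi|\leq CR^{1-i}$ for $i\leq3$. Hence $(t,y)$ is a chart satisfying (1), and $J=1/\xi_3$. Since $r=t+\mu y_2$,
\[
dx_1\wedge dx_2=\pm(dt+\mu\,dy_2)\wedge dy_1,
\]
which proves (2) with $P=\partial_{y_2}-\mu\partial_t$. The fields $\partial_r,\partial_s,\partial_{x_3}$ become $\partial_t$, $\partial_{y_1}+\xi_sP$ and $\xi_3P$. The inverse metric is therefore
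\[
\partial_t^2+(\partial_{y_1}+\xi_sP)^2+\xi_3^2P^2+(t+\mu y_2)\,h .
\]
This proves (3) with $G_0=\partial_t^2+\partial_{y_1}^2$, the last term at $t=0$ being $qG_1$. Finally, $dt(P)=-\mu$ gives $n^2=1+O(q)$, and (4) follows from Lemma~\ref{lem:reg}.
\end{proof}

We record the consequences needed for both bounds. In the chart, $D$ denotes the pulled back magnetic gradient. For $z\in U$, define the frozen density
\[
W_z(w)=\langle G(z)Dw,Dw\rangle-b|w|^2+\frac b2|w|^4 .
\]
Let $\Psi_z$ be the affine approximation of $\Psi$ at $(0,z)$. By (2), $\Psi$ and $\Psi_z$ pull back the same magnetic field. So, after a gauge transformation, $W_z$ is exactly the density $W$ on the tangent half-space at $\Psi(0,z)$, written in the affine coordinates $\Psi_z$. In that half-space the angle is $\nu(z)$, the depth is $t/n(z)$, and the volume and area elements are $J(z)\,dt\,dy$ and $n(z)J(z)\,dy$. Also, $P\cdot D$ is a constant multiple of $D_\parallel$, with a factor of size comparable to $1$.

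Put $\tau=\ell^2/\Lambda^2$ and $\theta=\tau q^{-1/30}$. Since $L^{-3}\leq q\leq1$ and $\Lambda\geq L^{3/10}$,
\begin{equation}\label{eq:param}
\tau\leq\theta\leq L^{-1/30},\qquad\tau^2=\theta/\ell,\qquad\tau q^{1/2}\leq\theta q^{1/2}\leq1/\ell .
\end{equation}
In particular $\ell=o(\Lambda)$. Call a matrix \emph{small} if it has the form $P\otimes p'+p'\otimes P+G'$, with $|p'|\leq C\tau$ and $|G'|\leq Cq\tau$. By \eqref{eq:param}, a small matrix $\mathsf M$ satisfies
\begin{equation}\label{eq:small}
|\langle\mathsf MX,X\rangle|\leq C\theta|P\cdot X|^2+C\ell^{-1}|X|^2\qquad(X\in\C^3).
\end{equation}

Finally, we use the tent functions
\[
\eta_z(y)=\prod_{i=1}^2\big[1-|y_i-z_i|/\ell\big]_+ .
\]
They are even in $y-z$, and $\ell^{-2}\int\eta_z\,dz=\sum_{z\in z_0+\ell\Z^2}\eta_z=1$ for every $z_0$. Let $\varphi$ be slow and supported in $\frac12\overline U$. By Taylor's formula, $\ell^{-2}\int\varphi\eta_z\,dy-\varphi(z)$ is $O(\tau)$, and its integral in $z$ is zero. We may thus subtract the constant $E_T(0)$ from $\mathsf E$ and use (4) to obtain
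\begin{equation}\label{eq:avg}
\ell^{-2}\int\mathsf E(z)\int\varphi\eta_z\,dy\,dz=\int\varphi\,\mathsf E\,dy+O(\Lambda^2/\ell).
\end{equation}

\section{Lower bound}

In this section $\phi\in C^2(\overline{\Omega_L})$ satisfies $0\leq\phi\leq1$ and $|\nabla^i\phi|\leq L^{-i}$ for $i=1,2$. We abbreviate $E_T(\nu(x/L))$ to $E_T$ on $\partial\Omega_L$.

\begin{thm}\label{thm:lb}
For every critical point of \eqref{eq:GL},
\[
-\frac b2\int_{\Omega_L}\phi|u|^4+\frac12L^2\|\nabla a\|_2^2\geq e\int_{\Omega_L}\phi+\int_{\partial\Omega_L}\phi E_T\,d\sigma-C\mathcal R_0 .
\]
\end{thm}

\subsection{The surface energy}

\begin{prop}\label{prop:lb}
Let $w\in H^1(\Omega_L)$ satisfy $|w|\leq1$ and vanish for $\dd\geq2T$. Suppose that $\int_{B(x,r)}\rho(w)\leq Kr^2$ for all $x\in\partial\Omega_L$ and $r\geq T$. Then
\[
\int_{\Omega_L}\phi W(w)\geq\int_{\partial\Omega_L}\phi E_T\,d\sigma-C\mathcal R_0 .
\]
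\end{prop}

\begin{proof}
Write $\phi=\sum\phi\phi_j$ on the support of $w$. An exceptional index contributes $O(\Lambda_j^2)$ to each side. Let $j$ be regular, and put $\varphi(y)=(\phi\phi_j)(\Psi(0,y))J(y)$. This function is slow, and $\int\varphi\mathsf E\,dy=\int\phi\phi_jE_T\,d\sigma$. In the chart, $w$ vanishes for $t\geq CT$ and $\int\rho(w)\leq C\Lambda^2$. Hence
\[
\int\phi\phi_jW(w)\,dx=\int\varphi(y)W_y(w)\,dt\,dy+O(T\Lambda).
\]
By Lemma~\ref{lem:chart}(3) and the symmetry of $\eta_z$, the matrix $G(y)-\ell^{-2}\int\eta_z(y)G(z)\,dz$ is small. So \eqref{eq:small} gives
\[
\int\varphi W_y(w)\,dt\,dy\geq\ell^{-2}\int dz\int\varphi\eta_z\big(W_z(w)-C\theta|P\cdot Dw|^2\big)dt\,dy-C\Lambda^2/\ell .
\]
We apply Lemma~\ref{lem:weight}(2) in the tangent half-space at $z$, with depth $CT$, the projection along $\partial_t$, and a weight proportional to $\varphi\eta_z$. This is allowed because $\theta\to0$. Lemma~\ref{lem:reg} brings the depth back to $T$. Since $\theta\nu^{1/2}\leq C/\ell$, the inner integral is at least
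\[
\mathsf E(z)\int\varphi\eta_z\,dy-C\ell^2(\ell^{-1}+T^{-3})-\frac C\ell\int_{\{\eta_z>0\}}\rho(w)\,dt\,dy .
\]
Integrating over $z\in U$ and using \eqref{eq:avg}, we get
\[
\int\phi\phi_jW(w)\,dx\geq\int\phi\phi_jE_T\,d\sigma-C\big(\Lambda^2\ell^{-1}+T\Lambda+\Lambda^2T^{-3}\big).
\]
Now sum over $j$ and use Lemma~\ref{lem:sum}.
\end{proof}

We turn to the proof of Theorem~\ref{thm:lb}. Choose non-negative functions with $\chi_1^2+\chi_2^2=1$, $|\nabla\chi_i|\leq C/T$, $\chi_1=1$ for $\dd\leq T$ and $\chi_1=0$ for $\dd\geq2T$. Put $w=\chi_1u$. Testing the equation with $\phi\chi_1^2\bar u$ gives
\[
\int\phi W_A(w)=\int\phi|\nabla\chi_1|^2|u|^2-\frac b2\int\phi(2\chi_1^2-\chi_1^4)|u|^4-\int\chi_1^2\nabla\phi\cdot\Real(\bar uD_Au).
\]
By \eqref{eq:apriori}, the first and last terms on the right are $O(L^2T^{-3}+L)$. Also $2\chi_1^2-\chi_1^4\geq\chi_1^2$.

Since $|a|\leq C$, \eqref{eq:apriori} shows that $w$ satisfies the assumptions of Proposition~\ref{prop:lb}. We have $W_A(w)\geq W(w)-2|a||w||Dw|$ and $(|w||Dw|)^{6/5}\leq\rho(w)$. So the H\"older and Sobolev inequalities give
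\[
2\int|a||w||Dw|\leq C\|\nabla a\|_2\Big(\int\rho(w)\Big)^{5/6}\leq\frac14L^2\|\nabla a\|_2^2+CL^{4/3}.
\]
Altogether,
\begin{equation}\label{eq:lbs}
-\frac b2\int\phi\chi_1^2|u|^4\geq\int_{\partial\Omega_L}\phi E_T\,d\sigma-\frac14L^2\|\nabla a\|_2^2-C\mathcal R_0 .
\end{equation}

\subsection{The bulk term}
Let $h=T/L$. For $0<s<1$, put
\[
\vartheta_s=\min\big(1,[1+(\phi-s)/h]_+\big),\qquad w_s=\chi_2\vartheta_su .
\]
Then $\int_0^1\vartheta_s^2\,ds\geq\phi$ and $\int_0^1|\nabla\vartheta_s|^2ds\leq C/(LT)$. By \eqref{eq:id1} and \eqref{eq:apriori},
\begin{equation}\label{eq:layer}
-\frac b2\int\phi\chi_2^2|u|^4\geq\int_0^1\int W_A(w_s)\,dx\,ds-CL^2T^{-3}.
\end{equation}
The function $w_s$ vanishes outside $V_s=\{x\in\Omega_L:\phi>s-h\}$, and $\rho_A(w_s)\leq C$.

We drop the vertical derivative and remove the induced field on each horizontal plane. Fix $x_3$, and write $x'=(x_1,x_2)$ and $x'^\perp=(-x_2,x_1)$. Put $X=(a_2,-a_1)$, so that $X^\perp=(a_1,a_2)$. By Lemma~\ref{lem:apriori}, $\Theta(x')=x'+X$ is a $C^1$ diffeomorphism of $\R^2$ that moves points by at most a constant $C_0$. A direct computation gives
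\[
\Theta^*(\Ab_0\cdot dx')=A_1dx_1+A_2dx_2+d\big(\tfrac12x'^\perp\cdot X\big)+\tfrac12X^\perp\cdot dX .
\]
Define $\tilde w_s$ by $\tilde w_s\circ\Theta=\exp(\frac i2x'^\perp\cdot X)\,w_s$. Both $\nabla\Theta-\mathrm{Id}$ and $X^\perp\cdot dX$ are $O(|\nabla a|)$. Changing variables, with $W$ the planar density, we get
\begin{equation}\label{eq:slice}
\int W_A(w_s)\,dx\geq\int dx_3\int_{\R^2}W(\tilde w_s)\,dx'-C\int_{\Omega_L}|\nabla a| .
\end{equation}
The last term satisfies $C\int_{\Omega_L}|\nabla a|\leq CL^{3/2}\|\nabla a\|_2\leq\frac14L^2\|\nabla a\|_2^2+CL$.

Let $\tilde\chi_s=\big[1-[\dist(x,V_s)-C_0]_+/T\big]_+$, which equals $1$ wherever $\tilde w_s\neq0$. Put
\[
Y_s=\{x\in\Omega_L:s-Ch\leq\phi<s\}\cup\{x\notin\Omega_L:\dd\leq CT\}.
\]
For large $C$, we have $\{\tilde\chi_s>0\}\subset\{x\in\Omega_L:\phi\geq s\}\cup Y_s$, and $\nabla\tilde\chi_s=0$ almost everywhere outside $Y_s$. Apply Lemma~\ref{lem:bulk}(2) on each plane. Since $|e|+\delta T^{-2}\leq CT^{-4}$,
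\[
\int dx_3\int_{\R^2}W(\tilde w_s)\,dx'\geq e\,|\{x\in\Omega_L:\phi\geq s\}|-CT^{-4}|Y_s| .
\]
As $\int_0^1|Y_s|\,ds\leq CL^2T$, estimates \eqref{eq:layer} and \eqref{eq:slice} yield
\[
-\frac b2\int\phi\chi_2^2|u|^4\geq e\int_{\Omega_L}\phi-\frac14L^2\|\nabla a\|_2^2-C\mathcal R_0 .
\]
Adding \eqref{eq:lbs} completes the proof of Theorem~\ref{thm:lb}.\qed

\section{Upper bound}

\begin{thm}\label{thm:ub}
We have $L\Egs(\kappa,H)\leq e|\Omega_L|+\int_{\partial\Omega_L}E_T\,d\sigma+C\mathcal R_0$.
\end{thm}

We use the potential $\Fb$ and the sum of two trial functions with disjoint supports.

\subsection{Boundary trial configuration}

\begin{prop}\label{prop:ub}
There is $w\in H^1(\Omega_L)$, vanishing for $\dd\geq CT$, such that
\[
\int_{\Omega_L}W(w)\leq\int_{\partial\Omega_L}E_T\,d\sigma+C\mathcal R_0 .
\]
\end{prop}

\begin{proof}
Let $j$ be regular, and put $\varphi(y)=\phi_j(\Psi(0,y))J(y)$. Averaging over the position $z_0$ of the grid and using \eqref{eq:avg}, we find $z_0$ such that
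\begin{equation}\label{eq:grid}
\sum_{z\in(z_0+\ell\Z^2)\cap U}\mathsf E(z)\int\varphi\eta_z\,dy\leq\int\phi_jE_T\,d\sigma+C\Lambda^2/\ell .
\end{equation}
For each of these $O(\Lambda^2/\ell^2)$ points $z$, take a stationary state of depth $T$ and precision $T^{-3}$ on the tangent half-space at $z$. Transfer it to the chart by $\Psi_z$ and the gauge transformation of Section~\ref{sec:chart}, and call it $v_z$. It vanishes for $t\geq CT$, and the expectations of its densities do not depend on $y$. By \eqref{eq:stat} and Lemma~\ref{lem:weight}(1),
\begin{gather*}
\int\EE W_z(v_z)\,dt\leq\mathsf E(z)+CT^{-3},\qquad\int\EE\rho(v_z)\,dt\leq C,\\
\int\EE|P\cdot Dv_z|^2dt\leq C(q^{1/2}+T^{-3}).
\end{gather*}
The matrix $\ell^{-2}\int\varphi\eta_z\,(G(y)-G(z))\,dy$ is small. Indeed, $\varphi(y)(p(y)-p(z))$ and $\varphi(y)(G_1(y)-G_1(z))$ are slow and vanish at $y=z$, while $\eta_z$ is even. Hence \eqref{eq:small} and \eqref{eq:param} give
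\[
\EE\int\varphi\eta_zW_y(v_z)\,dt\,dy\leq\mathsf E(z)\int\varphi\eta_z\,dy+C\ell^2(\ell^{-1}+T^{-3}).
\]
Restoring the dependence of the metric and of $\phi_j$ on $t$ costs $C\ell^2T/\Lambda$. Summing over $z$ and using \eqref{eq:grid}, we obtain
\begin{equation}\label{eq:patch}
\sum_z\EE\int\phi_j\eta_zW(v_z)\,dx\leq\int\phi_jE_T\,d\sigma+C\big(\Lambda^2\ell^{-1}+T\Lambda+\Lambda^2T^{-3}\big).
\end{equation}

Now glue the functions $v_z$ of all regular balls by Lemma~\ref{lem:glue}, with the weights $\phi_j\eta_z$ and the lengths $\ell_j$. The gradient condition holds because the overlap is bounded and neighboring $\ell_j$ are comparable. The gluing error is at most $C\sum\Lambda_j^2/\ell_j$, and the result $w$ satisfies $\EE\int\rho(w)\leq CL^2$. The exceptional balls contribute $O(\sum\Lambda_j^2)$ to $\int E_T\,d\sigma$. By \eqref{eq:patch} and Lemma~\ref{lem:sum}, the required bound holds in expectation, and so it holds for some realization.
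\end{proof}

\subsection{Bulk trial configuration}
Let $C$ be as in Proposition~\ref{prop:ub}. Choose $\chi$ equal to $0$ outside $\Omega_L\cap\{\dd>CT\}$ and to $1$ on $\Omega_L\cap\{\dd\geq2CT\}$, with $|\nabla\chi|\leq C'/T$. Lemma~\ref{lem:bulk}(1) gives $v$ with
\[
\int W(\chi v)\leq e|\Omega_L|+C'L^2(\delta^2T+\delta/T)+1\leq e|\Omega_L|+C''\mathcal R_0 .
\]
Using $u=w+\chi v$ and $a=0$ in \eqref{eq:scale} proves Theorem~\ref{thm:ub}.\qed

\section{Proof of main theorems}

It is known that $H_{C_3}=\Theta_0^{-1}\kappa+o(\kappa)$, see \cite{FH} and \cite[Remark~1.3]{FKP}. So for large $\kappa$ and $H\geq2\kappa$, the only minimizer is $(0,\Fb)$. Then $g(H/\kappa)$ and $E(\kappa/H,\nu)$ vanish too, and there is nothing to prove. We may therefore assume $b=\kappa/H\in[\frac12,b_0]$.

\subsection{Proof of Theorems~\ref{thm:main} and~\ref{thm:op}}
For a minimizer, put $\mathcal M=L^2\|\nabla a\|_2^2$ and
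\[
\mathcal Q(\phi)=-\frac b2\int_{\Omega_L}\phi|u|^4-e\int_{\Omega_L}\phi-\int_{\partial\Omega_L}\phi E_T\,d\sigma .
\]
Since $\int W_A(u)=-\frac b2\int|u|^4$, Theorems~\ref{thm:ub} and~\ref{thm:lb} say that
\[
\mathcal Q(1)+\mathcal M\leq C\mathcal R_0,\qquad\mathcal Q(\phi)+\tfrac12\mathcal M\geq-C\mathcal R_0 .
\]
Taking $\phi=1$ gives $\mathcal M+|\mathcal Q(1)|\leq C\mathcal R_0$. Applying the second inequality to $\phi$ and to $1-\phi$ then gives $|\mathcal Q(\phi)|\leq C\mathcal R_0$. By linearity, $|\mathcal Q(\phi(\cdot/L))|\leq C\|\phi\|_{C^2}\mathcal R_0$ for every real $\phi\in C^2(\overline\Omega)$.

By \eqref{eq:ET}, we may replace $E_T$ by $E(b,\nu)$ within the same error. Now divide by $L$ and return to the original variables. Since $L^2e=\kappa^2g(H/\kappa)$ and $\mathcal R_0\leq CL\mathcal R$, both theorems follow.\qed

\subsection{Proof of Theorem~\ref{thm:sharp}}
(1) For $b\leq1$ this is Theorem~\ref{thm:main}, so let $b>1$. If $|v|\leq1$, the densities $W(v)$ with parameters $b$ and $1$ differ by
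\[
\delta\big(\tfrac12|v|^4-|v|^2\big)\in\big[-\delta|v|^2,-\tfrac\delta2|v|^4\big].
\]
In a box of depth $T_b$, use the minimizer for each parameter as a trial function for the other. For the parameter $1$ the minimal energy is $-\frac12\int|v_\ell|^4$, and for both parameters $\int|v_\ell|^2\leq C\ell^2$. Hence
\[
E_{T_b}(1,\nu)-C\delta\leq E(b,\nu)\leq b\,E_{T_b}(1,\nu).
\]
With \eqref{eq:ET}, this gives
\[
-C\delta\leq E(b,\nu)-E(1,\nu)\leq\delta E(1,\nu)+C\delta^{3/2}.
\]
Now $L\delta$ is comparable to $\kappa-H$, and $\int_{\partial\Omega}E(1,\nu(x))\,d\sigma<0$ because $\nu<\pi/2$ on a non-empty open set. Both assertions follow from Theorem~\ref{thm:main}.

(2) The lower bound follows from Theorem~\ref{thm:main}. When $\kappa-H\leq c\kappa$ with $c$ small, the upper bound follows from (1). In the remaining range $|e|\geq c$, since $g$ is monotone and $E_2<0$. We treat this range by relaxing a bulk state at the boundary.

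Take $v_M$ or its rotation by a right angle, with equal probability. Translate it magnetically by a vector uniformly distributed among those for which the square contains the unit neighborhood of the horizontal projection of $\Omega_L$. View the result $v$ as a function on $\Omega_L$ independent of $x_3$. It solves the equation there, and interior elliptic estimates bound $v$, $Dv$ and $D^2v$ by $C$.

Keep $L$ fixed and let $M\to\infty$. By Lemma~\ref{lem:decay}, a strip of fixed width along $\partial Q_M$ contributes $O(M)$ to $\int\rho(v_M)$. Also $\int|Dv_M|^2\geq\int|v_M|^2\geq\int|v_M|^4$. With \eqref{eq:vM} and the average over the two rotations, we get
\[
\EE\int_{\Omega_L}W(v)\to e|\Omega_L|,\qquad\liminf_{M\to\infty}\EE\int_{\partial\Omega_L}|N\cdot Dv|^2d\sigma\geq\frac{|e|}b\int_{\partial\Omega_L}\cos^2\nu\,d\sigma\geq cL^2 .
\]
Let $Y$ be a vector field equal to $N$ on $\partial\Omega_L$ and to zero for $\dd\geq1$, with $|Y|+|\nabla Y|\leq C$. For $0<\varepsilon<1$, an integration by parts gives
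\[
\int_{\Omega_L}W(v+\varepsilon Y\cdot Dv)\leq\int_{\Omega_L}W(v)-2\varepsilon\int_{\partial\Omega_L}|N\cdot Dv|^2d\sigma+C\varepsilon^2L^2 .
\]
Taking expectations, with $\varepsilon$ small and fixed, we conclude that $L\Egs(\kappa,H)\leq e|\Omega_L|-cL^2$.\qed

\end{document}
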